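\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\real}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Act}{{\sf A}}
\newcommand{\Supp}{{\sf Supp}}
\newcommand{\CPre}{{\sf CPre}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}[1]{\mathrm{val}^{\mathit{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\one}{\mathbf 1}
\let\epsilon\varepsilon

\title{{\bf Stochastic Games with Quantitative Synchronizing Objectives}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a turn-based stochastic game, a synchronizing objective with threshold $\lambda$ asks that the infimum, supremum, limsup, or liminf over time of the probability mass in a target set be at least $\lambda$. These four modes are called always, eventually, weakly, and strongly synchronizing. Doyen solved the case $\lambda=1$ (almost-sure winning) and left the other thresholds open.

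We settle decidability for all thresholds and all four modes. For every fixed rational $0<\lambda<1$ the problem is undecidable, already in deterministic games. Deciding whether the value is $1$ (limit-sure winning) is PSPACE-complete for eventually and weakly synchronizing, and is in PTIME for the other two modes.

Despite the undecidability, the values for eventually and weakly synchronizing can be computed to any precision. For weakly synchronizing, the value is always attained by a pure counting strategy. One of our reductions also shows that games with a conjunction of reachability thresholds are undecidable for randomized strategies.
\end{abstract}

\section{Introduction}

A stochastic game can model a large population of identical processes, each steered by a controller (player~1) against an adversary (player~2). The behaviour of the population is then a sequence $d_0,d_1,\dots$ of distributions over states, and $d_i(T)$ is the fraction of the population in a target set $T$ at round $i$. Synchronizing objectives ask for this fraction to be large in every round, in one round, in infinitely many rounds, or in all late rounds~\cite{DMS19}.

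Doyen~\cite{Doy} solved these games when the fraction must equal $1$ (sure winning), and when one strategy must bring it arbitrarily close to $1$ (almost-sure winning). His main theorem states that almost-sure eventually and weakly synchronizing are PSPACE-complete, and that pure counting strategies suffice for player~1. It does not tell how much of the population can be synchronized when player~1 is not almost-sure winning, and thresholds other than $1$ are posed as an open problem in that paper.

In this paper we treat the whole range of thresholds. The \emph{value} is the supremum of the thresholds that player~1 can ensure. Our results are as follows.
\begin{itemize}
\item The values for eventually and weakly synchronizing can be computed to any precision. For weakly synchronizing, player~1 has an optimal strategy that is pure and counting, whatever the value is (Theorem~\ref{th:value}).
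\item Deciding whether the value is $1$ is PSPACE-complete for eventually and weakly synchronizing, and is in PTIME for always and strongly synchronizing (Theorem~\ref{th:limit}).
\item Every rational threshold strictly between $0$ and $1$ is undecidable, in each of the four modes, even in deterministic games (Theorem~\ref{th:undec}).
\end{itemize}

A difficulty with these games is that the rounds in which synchronization happens depend on the strategy of player~2. We remove this dependence by a minimax argument: player~1 may announce in advance a probability distribution over rounds, which we call a schedule. Once the schedule is fixed, an ordinary finite-horizon game remains. The main technical step shows that, up to an error $\epsilon$, schedules of a computable length suffice. On the other hand, a schedule can spell out the run of a counter machine, which makes the exact questions undecidable.

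\smallskip\noindent{\em Related Works.}
Limit-sure synchronizing was solved for Markov decision processes (MDPs) by Doyen, Massart, and Shirmohammadi~\cite{DMS19}, and explicit bounds isolating the value $1$ in MDPs appear in~\cite{DB22}. To our knowledge it had not been solved for games. Section~\ref{sec:limit} borrows the periodic sequence of predecessor sets from~\cite{DMS19}, and its algorithms call the almost-sure algorithms of~\cite{Doy}. The use of superposed strategies of player~2 also comes from~\cite{Doy}.

For general thresholds, questions about sequences of distributions are as hard as the Skolem and Positivity problems, already in Markov chains~\cite{AAOW15}. Distribution-based safety in MDPs is studied in~\cite{AGV18,ACMZ23}, and games with a discounted entropy payoff in~\cite{KLRT26}. Games whose rounds carry prescribed weights are classical (see~\cite{Zil16}); here the weights are chosen by a player.

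Games with a conjunction of reachability thresholds are undecidable for \emph{pure} strategies~\cite{CFKSW13}. For randomized strategies, they are decidable with two objectives in stopping games~\cite{BF16}, and approximable in general~\cite{ACKWW20}. As far as we know, the exact problem for randomized strategies was open. Lemma~\ref{lem:multi} shows that it is undecidable.

\section{Definitions}

\noindent{\em Stochastic games.}
We use the model of~\cite{Doy}. A game $\G=\langle Q,\Act,\delta\rangle$ has a set $Q$ of $n$ states, a finite set $\Act$ of actions, and a rational distribution $\delta(q,a,b)$ on $Q$ for all $q\in Q$ and $a,b\in\Act$. In state $q$, player~1 picks $a$, then player~2 sees $a$ and picks $b$, and the next state is drawn from $\delta(q,a,b)$. The game is \emph{deterministic} if all these distributions are Dirac. For $S\subseteq Q$ let
\[\CPre(S)=\{q\mid \exists a\,\forall b:\Supp(\delta(q,a,b))\subseteq S\}.\]
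We write $\one_S$ for the indicator vector of $S$, $d\cdot x$ for $\sum_q d(q)x(q)$, and $\norm{\cdot}$ for the supremum norm. A scalar added to a vector is added to each coordinate.

\smallskip\noindent{\em Strategies.}
Strategies $\sigma$ of player~1 and $\tau$ of player~2 may be randomized and may depend on the whole history of states and actions. A strategy of player~1 is \emph{pure counting} if its action is a function of the round number and the current state. It is \emph{periodic} if, moreover, this function is periodic in the round number. Periodic strategies use finite memory.

Given $\sigma$, $\tau$, and an initial distribution $d=d_0$, let $d_i$ be the distribution of the state in round $i$. The strategies of each player form a compact space in the product topology, and probabilities of finite-horizon events are continuous in the strategies. For fixed $\sigma$, every finite convex combination of the measures on plays induced by strategies of player~2 is induced by a single strategy, their \emph{superposition}.

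\smallskip\noindent{\em Synchronizing objectives.}
Fix $T\subseteq Q$. The payoffs in the modes \emph{always}, \emph{event}, \emph{weakly}, and \emph{strongly} are respectively
\[\inf_i d_i(T),\qquad \sup_i d_i(T),\qquad \limsup_i d_i(T),\qquad \liminf_i d_i(T).\]
A strategy $\sigma$ \emph{ensures} $\lambda$ in mode $\mu$ if the payoff is at least $\lambda$ against every $\tau$. The value $\val{\mu}(d)$ is the supremum of the numbers that can be ensured from $d$. A strategy that ensures the value is \emph{optimal}.

Given $\G$, $T$, and a rational $d$, the \emph{threshold problem} for $\lambda$ asks whether some strategy ensures $\lambda$, and the \emph{value problem} asks whether $\val{\mu}(d)\geq\lambda$. For $\lambda=1$ these conditions define \emph{almost-sure} and \emph{limit-sure} winning. By~\cite{Doy}, almost-sure winning is PSPACE-complete for eventually and weakly synchronizing, and is in PTIME for the other two modes.

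\smallskip\noindent{\em Schedules.}
Define $F:\real^Q\to\real^Q$ by
\[F(x)(q)=\max_a\min_b\ \delta(q,a,b)\cdot x .\]
This map is monotone, piecewise linear, and nonexpansive (that is, $1$-Lipschitz). It satisfies $F(sx+c)=sF(x)+c$ for $s\geq0$ and $c\in\real$.

A \emph{schedule} is a finite word $\theta=\theta_0\cdots\theta_{N-1}$ of nonnegative reals. Its \emph{length} is $N$ and its \emph{weight} is $\abs\theta=\sum_i\theta_i$. For a single number $s$ let $F_s(x)=s\one_T+F(x)$, and put
\[F_\theta=F_{\theta_0}\circ\dots\circ F_{\theta_{N-1}},\qquad v_\theta=F_\theta(0).\]
The schedule $0^N$ of $N$ zeros gives $F_{0^N}=F^N$. For schedules of equal length,
\begin{equation}\label{eq:lip}
\norm{F_\theta(x)-F_{\theta'}(y)}\leq\norm{x-y}+\sum_i\abs{\theta_i-\theta'_i}.
\end{equation}
Backward induction gives
\begin{equation}\label{eq:back}
d\cdot F_\theta(x)=\max_\sigma\min_\tau\Big(\sum_{i<N}\theta_i\,d_i(T)+d_N\cdot x\Big).
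\end{equation}
The maximum is attained, for all $d$ at once, by playing in round $i$ and state $q$ a maximizing action for $F(F_{\theta_{i+1}\cdots\theta_{N-1}}(x))(q)$. Since this guarantee is linear, conditioning on the history shows that it remains valid when the strategy is started at a later round.

\smallskip\noindent{\em Nonexpansive maps.}
We rely on three classical results.
\begin{itemize}
\item[(N)] If $G$ is a nonexpansive self-map of a bounded subset of $\real^n$ with the supremum norm, then for each $x$ there is $m\geq1$, bounded in terms of $n$ alone, such that $\lim_j G^{jm}(x)$ exists~\cite{Nus90,Sin90}.
\item[(H)] For a feasible finite system of linear inequalities, the distance from a point to the solution set is at most a constant times the largest violation of an inequality at that point~\cite{Hof52}.
\item[(K)] If $G:\real^n\to\real^n$ is nonexpansive and piecewise affine, then there are $x,\chi\in\real^n$ with $G(x+t\chi)=x+(t+1)\chi$ for all $t\geq0$~\cite{Koh80}.
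\end{itemize}

\noindent{\em Overview of the results.}
Section~\ref{sec:quant} computes the values and constructs optimal strategies. Section~\ref{sec:limit} solves the value problem for $\lambda=1$. Section~\ref{sec:undec} proves undecidability for $0<\lambda<1$.

\section{Quantitative Synchronizing}\label{sec:quant}

Consider a game with states $q_1,q_2,q_3$, initial state $q_1$, and $T=\{q_1,q_3\}$. In $q_1$, player~2 either stays or moves to $q_2$. From $q_2$ the play goes to the absorbing state $q_3$. For any given $i\geq1$, player~2 can make $d_i(T)=0$, so player~1 cannot name a good round in advance. However, $\sum_i d_i(q_2)\leq1$, so the uniform schedule on $N$ rounds guarantees an average of $1-1/N$. We first show that such averages always capture the value.

\subsection{From strategies to schedules}

We begin by finding a number of rounds over which $F$ settles at a geometric rate.

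\begin{lemma}\label{lem:period}
One can compute $p\geq1$ such that $\norm{F^{2p}(x)-F^p(x)}\leq\frac12\norm{F^p(x)-x}$ for all $x\in\real^Q$.
\end{lemma}

\begin{proof}
For a given $p$ the property is a sentence of linear real arithmetic, hence decidable. It thus suffices to show that some $p$ exists.

The map $F$ preserves every ball centred at $0$. By (N), there is a power $H$ of $F$ such that $H^\infty(x)=\lim_j H^j(x)$ exists for all $x$. Hence all positive powers of $H$ have the same set $X$ of fixed points. As $H^\infty$ is nonexpansive and fixes $X$, we have $\norm{x-H^\infty(x)}\leq2\,\dist(x,X)$.

For each $m\geq1$, the space is a finite union of closed polyhedral cones on which $H^m$ is linear. Each cone contains the fixed point $0$. Applying (H) in each cone gives $c_m>0$ with
\[\dist(x,X)\leq c_m\norm{H^m(x)-x}\quad\text{for all }x.\]

We claim that for some $k\geq1$,
\begin{equation}\label{eq:fifth}
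\norm{H^k(x)-H^\infty(x)}\leq\tfrac15\norm{x-H^\infty(x)}\quad\text{for all }x.
\end{equation}
Otherwise, by homogeneity, there are points $x_k$ and $z_k=H^\infty(x_k)$ with $\norm{x_k-z_k}=1$ and $\norm{H^k(x_k)-z_k}>\frac15$. The maps $G_k(y)=H(z_k+y)-z_k$ are nonexpansive and fix $0$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge locally uniformly to a nonexpansive map $G$ that fixes $0$, and $x_k-z_k$ converges to some $y$.

By (N) applied to $G$, there are $m$ and $j$ with $\norm{G^{j+m}(y)-G^j(y)}<1/(10c_m)$. For large $k\geq j$ in the subsequence, the point $w=H^j(x_k)$ then satisfies $\norm{H^m(w)-w}<1/(10c_m)$. Thus $\dist(w,X)<\frac1{10}$, and $\norm{w-z_k}<\frac15$ because $H^\infty(w)=z_k$. Applying $H^{k-j}$ gives a contradiction.

Choose $p$ with $F^p=H^k$, and let $r=\norm{x-H^\infty(x)}$. By~\eqref{eq:fifth}, $\norm{F^{2p}(x)-F^p(x)}\leq\frac6{25}r$ and $\norm{F^p(x)-x}\geq\frac45r$.
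\end{proof}

Fix such a $p$. Let $e(x)=\norm{F^p(x)-x}$, which is $2$-Lipschitz, and let $P=\{x\mid e(x)=0\}$. Note that $0\in P$. By Lemma~\ref{lem:period}, $\Pi=\lim_jF^{pj}$ is a well-defined nonexpansive map onto $P$, and
\begin{equation}\label{eq:conv}
\norm{F^{pj}(x)-\Pi(x)}\leq2^{1-j}e(x).
\end{equation}
A \emph{unit schedule} is a schedule of weight $1$ whose length is a multiple of $p$.

\begin{lemma}\label{lem:minimax}
Fix $d$, $\sigma$, $m\geq0$, and $c\in\real$. Suppose that for every $\tau$ there is $i\geq m$ with $d_i(T)>c$. Then there is a unit schedule $\theta$ such that $\sum_i\theta_i\,d_{m+i}(T)\geq c$ for every $\tau$.
\end{lemma}

\begin{proof}
The open sets $\{\tau\mid d_i(T)>c\}$ for $i\geq m$ cover a compact space. So the rounds $m\leq i<m+N$ suffice, for some multiple $N$ of $p$. The set $Y$ of vectors $(d_{m+i}(T))_{i<N}$ obtained as $\tau$ varies is compact, and it is convex by superposition. With $\theta$ ranging over the unit schedules of length $N$, the minimax theorem gives
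\[\max_\theta\min_{y\in Y}\theta\cdot y=\min_{y\in Y}\max_i y_i\geq c.\qedhere\]
\end{proof}

A weighted average never exceeds the supremum. Hence Lemma~\ref{lem:minimax} and~\eqref{eq:back} yield
\begin{equation}\label{eq:event}
\val{event}(d)=\sup\{d\cdot v_\theta\mid\theta\text{ is a unit schedule}\}.
\end{equation}

\subsection{Short schedules}

Equation~\eqref{eq:event} gives approximations from below, but no way to tell when to stop. We therefore need to shorten schedules. The weight of a schedule may be spread over arbitrarily many rounds, so we cannot afford a fixed error per round. The next lemma makes the error proportional to the distance travelled.

Call a relation $\M\subseteq\real^D\times\real^D$ \emph{conic} if it is given by a Boolean combination of sign conditions on linear forms with rational coefficients and no constant term. A \emph{chain} is a finite sequence of points in which each step $(x,y)$ is labelled as a \emph{move} or a \emph{jump}. Moves must belong to $\M$, and jumps are arbitrary. The \emph{size} of a chain is the sum of $\norm{y-x}$ over its moves, and its \emph{error} is the same sum over its jumps.

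\begin{lemma}\label{lem:chain}
Given a conic relation $\M$ and a rational $0<\epsilon\leq1$, one can compute $L$ with the following property. For every chain without jumps, of size $\Lambda$, there is a chain with the same endpoints that has at most $L$ moves, size at most $\Lambda$, and error at most $\epsilon\Lambda$.
\end{lemma}

\begin{proof}
Write the forms defining $\M$ as $f_j(x)+g_j(y-x)$, and let $E=\bigcap_j\ker f_j$. The relation $\M$ is invariant under positive scaling, and under translating both points by the same vector of $E$. This has the following consequence.

\smallskip
$(*)$ \emph{Consider a concatenation of chains, each with both endpoints in $E$ and at most $B$ moves. There is a chain with the same endpoints, size, and error that has at most $(D+2)B$ moves.}
\smallskip

Indeed, associate with each part its vector (displacement, size, error) in $\real^{D+2}$. By Carath\'eodory's theorem for cones, the sum of these vectors is a positive combination of at most $D+2$ of them. Scale the corresponding parts by their coefficients, and translate them along $E$ so that they follow one another.

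We proceed by induction on the number of indices $j$ with $f_j\neq0$. If there is none, then $E=\real^D$ and $(*)$ gives $L=D+2$.

Otherwise, let $\rho(x)=\max_j\abs{f_j(x)}$. By linear algebra, compute $C\geq1$ such that $\abs{f_j(x)},\abs{g_j(x)}\leq C\norm x$ and $\dist(x,E)\leq C\rho(x)$ for all $j$ and $x$. For $f_j\neq0$ and $s\in\{+,-\}$, obtain $\M_{j,s}$ from $\M$ by replacing each condition on the $j$-th form by its truth value when that form has sign $s$. Let $L'$ be the largest bound given by induction for these relations and $\epsilon/2$.

\smallskip\noindent{\em Cutting into pieces.}
Cut the given chain greedily. A piece that starts at $x$ ends with the first move that makes its size exceed $\rho(x)/(3C)$, or at the end of the chain.

Consider a piece without its last move. Its size $\ell$ is at most $\rho(x)/(3C)$. If $\ell=0$, delete these moves. Otherwise choose $j$ with $\abs{f_j(x)}=\rho(x)>0$, and let $s$ be the sign of $f_j(x)$. In any chain from $x$ whose size and error add up to at most $2\ell$, every step $(y,y')$ satisfies
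\[\abs{f_j(y)+g_j(y'-y)-f_j(x)}\leq C(\norm{y-x}+\norm{y'-y})\leq2C\ell<\rho(x).\]
So $\M$ and $\M_{j,s}$ agree on all such steps. We may therefore apply the induction hypothesis for $\M_{j,s}$, and the result is a chain for $\M$.

After doing this for every piece, each piece has at most $L'+1$ moves. The total size is at most $\Lambda$, and the total error is at most $\epsilon\Lambda/2$.

\smallskip\noindent{\em Returning to $E$.}
Let $z_1,z_2,\dots$ be the starting points of all pieces but the last. By construction, $\sum_i\rho(z_i)\leq3C\Lambda$. Put $K=\lceil12C^2/\epsilon\rceil$, and choose a residue class of indices modulo $K$ that contributes at most $3C\Lambda/K$ to this sum. At each $z_i$ of that class, insert a jump to a nearest point of $E$ and a jump back. This adds error at most $6C^2\Lambda/K\leq\epsilon\Lambda/2$.

The inserted points cut the chain into parts of at most $K+1$ pieces each. Apply $(*)$ to all parts except the first and the last. We obtain $L=(D+4)(K+1)(L'+1)$.
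\end{proof}

For weakly synchronizing, schedules will be repeated, so one short schedule must imitate a long one for many terminal payoffs at once. Say that unit schedules $\theta,\theta'$ are \emph{$\epsilon$-close} if $\norm{F_\theta(z)-F_{\theta'}(z)}\leq\epsilon$ for all $z$ in the unbounded set $P$.

\begin{lemma}\label{lem:net}
Given a rational $0<\epsilon\leq1$, one can compute a finite set $\Sch_\epsilon$ of rational unit schedules such that every unit schedule is $\epsilon$-close to a member of $\Sch_\epsilon$.
\end{lemma}

\begin{proof}
Write a unit schedule as $\theta=u_{N-1}\cdots u_1u_0$, with blocks $u_t$ of length $p$. Its \emph{trajectory} from $z$ is given by $x_0=z$ and $x_{t+1}=F_{u_t}(x_t)$, and ends in $F_\theta(z)$.

Let $z\in P$. By~\eqref{eq:lip}, $\norm{x_t-z}\leq1$ for all $t$. By Lemma~\ref{lem:period}, $e(x_{t+1})\leq\frac12e(x_t)+2\abs{u_t}$. Since $e(x_0)=0$, this gives $\sum_te(x_t)\leq4$, and hence
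\begin{equation}\label{eq:five}
\sum_t\norm{x_{t+1}-x_t}\leq\sum_t\big(e(x_t)+\abs{u_t}\big)\leq5.
\end{equation}

\noindent{\em Finitely many starting points suffice.}
The condition ``$u\geq0$ and $y=F_u(x)$'' is a Boolean combination of sign conditions on rational linear forms $f_j(x)+g_j(y-x,u)$. By the bounds above, we can compute $M$ such that, at each step of each trajectory from any $z\in P$, the $j$-th form differs from $f_j(z)$ by at most $M$.

Compute $C$ such that, for every set $J$ of indices, the map $(f_j)_{j\in J}$ has a right inverse of norm at most $C$ on its image. Choose a rational $\eta>0$ such that $2C\eta\leq\epsilon/4$, and such that $\norm w\leq C\eta$ implies $\abs{f_j(w)}\leq1$ for all $j$. Partition $\real$ into the two rays outside $[-M-1,M+1]$ and finitely many intervals of length at most $\eta$. The \emph{type} of $z\in P$ records the part that contains $f_j(z)$, for each $j$.

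Suppose $z,z'\in P$ have the same type, and let $J=\{j\mid\abs{f_j(z)}\leq M+1\}$. There is $z''$ with $\norm{z''-z'}\leq C\eta$ and $f_j(z'')=f_j(z)$ for $j\in J$. For $j\notin J$, the numbers $f_j(z'')$ and $f_j(z)$ have the same sign, and both exceed $M$ in absolute value. Thus translating a trajectory from $z$ by $z''-z$ changes the sign of no form, and produces the trajectory from $z''$. It follows that $F_\theta(z'')-z''=F_\theta(z)-z$, and so
\[\norm{(F_\theta(z)-z)-(F_\theta(z')-z')}\leq2C\eta\leq\epsilon/4\]
for every unit schedule $\theta$.

Let $s$ be the number of possible types, and let $z^1,\dots,z^s\in P$ include a point of each type that occurs. Two unit schedules are $\epsilon$-close as soon as their operators differ by at most $\epsilon/2$ at each $z^i$.

\smallskip\noindent{\em Shortening.}
On $(\real^Q)^s\times\real$, consider the nonexpansive maps
\[\Phi_u(x^1,\dots,x^s,w)=(F_u(x^1),\dots,F_u(x^s),w+\abs u),\qquad u\in\real^p_{\geq0}.\]
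By Fourier--Motzkin elimination of $u$, the union of their graphs is a conic relation that we can compute. Let $L$ be given by Lemma~\ref{lem:chain} for this relation and precision $\epsilon/(8(5s+1))$.

By~\eqref{eq:five}, a unit schedule $\theta$ defines a chain from $(z^1,\dots,z^s,0)$ of size at most $5s+1$. Replace it by a chain with at most $L$ moves and error at most $\epsilon/8$. The blocks $u$ that witness these moves form a schedule $\theta'$ of length at most $pL$. Since the maps $\Phi_u$ are nonexpansive, applying them without the jumps shifts the endpoint by at most $\epsilon/8$. So $\abs{\theta'}$ is within $\epsilon/8$ of $1$, and $\norm{F_{\theta'}(z^i)-F_\theta(z^i)}\leq\epsilon/8$ for all $i$.

Rescale $\theta'$ to weight $1$, then round its entries up or down to multiples of $1/\lceil4pL/\epsilon\rceil$ while keeping the weight $1$. By~\eqref{eq:lip}, these operations cost at most $\epsilon/8$ and $\epsilon/4$. We can thus take for $\Sch_\epsilon$ all unit schedules of length at most $pL$ on this grid.
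\end{proof}

\subsection{Weakly synchronizing}

For a unit schedule $\theta$, let $\chi_\theta$ be the vector $\chi$ given by (K) for $F_\theta$. By nonexpansiveness, $\chi_\theta=\lim_K F_\theta^K(0)/K$, so this vector is unique.

For $\chi\in P$ put $\chi^{(i)}=F^{(-i)\bmod p}(\chi)$, so that $\chi^{(i)}=F(\chi^{(i+1)})$. An action \emph{preserves} $\chi$ in round $i$ and state $q$ if it attains the maximum in $F(\chi^{(i+1)})(q)$. As long as player~1 uses only such actions, $d_i\cdot\chi^{(i)}$ is nondecreasing in $i$.

\begin{lemma}\label{lem:lower}
Let $\theta$ be a unit schedule of length $N$. Then $\chi_\theta\in P$. Moreover, there are a constant $B_\theta$ and a periodic strategy $\sigma_\theta$, all of whose actions preserve $\chi_\theta$, such that for all $d$, $\tau$, and $K$,
\[\sum_{i<KN}\theta_{i\bmod N}\,d_i(T)\geq K\,d\cdot\chi_\theta-B_\theta.\]
In particular, $\sigma_\theta$ ensures $d\cdot\chi_\theta$ for weakly synchronizing.
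\end{lemma}

\begin{proof}
Let $\chi=\chi_\theta$ and $F_\theta(x+t\chi)=x+(t+1)\chi$. Divide by $t$ and let $t\to\infty$. By~\eqref{eq:lip} we get $F^N(\chi)=\chi$, so $\chi=\Pi(\chi)\in P$.

For $i<N$ let $y_i(t)=F_{\theta_{i+1}\cdots\theta_{N-1}}(x+t\chi)$. Each function $t\mapsto\min_b\delta(q,a,b)\cdot y_i(t)$ is affine for large $t$. So for each $i$ and $q$, one action maximizes it for all large $t$. Let $\sigma_\theta$ play this action in state $q$ in all rounds congruent to $i$ modulo $N$. Since $y_i(t)/t\to F^{N-1-i}(\chi)=\chi^{(i+1)}$, the action preserves $\chi$.

Fix a large $t$ and let $y=x+t\chi$. By~\eqref{eq:back}, for every $k$,
\[\sum_{i<N}\theta_i\,d_{kN+i}(T)+d_{(k+1)N}\cdot y\ \geq\ d_{kN}\cdot(y+\chi)\ \geq\ d_{kN}\cdot y+d\cdot\chi.\]
Sum over $k<K$ and take $B_\theta=2\norm y$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $2^{2-j}\leq\epsilon$, then $\val{weakly}(d)\leq3\epsilon+\max_{\theta\in\Sch_\epsilon}d\cdot\chi_{0^{pj}\theta}$.
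\end{lemma}

\begin{proof}
Let $c<\val{weakly}(d)$, and let $\sigma$ ensure more than $c$. Apply Lemma~\ref{lem:minimax} repeatedly to obtain infinitely many disjoint time intervals, each carrying a unit schedule for which $\sigma$ guarantees a weighted average of at least $c$. We choose each interval to start at a multiple of $p$, after a gap of $pj$ rounds.

By Lemma~\ref{lem:net}, infinitely many of these schedules, say $\theta^1,\theta^2,\dots$, are $\epsilon$-close to the same $\theta\in\Sch_\epsilon$. Replace the others by zeros. The time axis is then covered by consecutive schedules $\zeta^k=0^{pj_k}\theta^k$ with $j_k\geq j$. By~\eqref{eq:back},
\[d\cdot v_{\zeta^1\cdots\zeta^K}\geq Kc\quad\text{for all }K.\]

Let $\Phi=\Pi\circ F_\theta$, which maps $P$ to $P$, and let $\zeta=0^{pj}\theta$. The operator of a unit schedule moves a point of $P$ by at most $1$, hence to a point where $e\leq2$. So~\eqref{eq:conv} gives, for all $z\in P$,
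\[\norm{F_\zeta(z)-\Phi(z)}\leq\epsilon,\qquad\norm{F_{\zeta^k}(z)-\Phi(z)}\leq2\epsilon.\]
All these maps are nonexpansive, and the orbit of $0$ under $\Phi$ stays in $P$. By induction on the number of factors, $F_\zeta^K(0)$ is within $K\epsilon$ of $\Phi^K(0)$, and $v_{\zeta^1\cdots\zeta^K}$ is within $2K\epsilon$ of $\Phi^K(0)$. Thus $d\cdot F_\zeta^K(0)\geq K(c-3\epsilon)$, and $d\cdot\chi_\zeta\geq c-3\epsilon$.
\end{proof}

\begin{theorem}\label{th:value}
Given $\G$, $T$, a rational $d$, and a rational $\epsilon>0$, one can compute $\val{event}(d)$ and $\val{weakly}(d)$ within $\epsilon$. In both modes, a periodic strategy ensures the value minus $\epsilon$. For weakly synchronizing, player~1 has an optimal strategy that is pure and counting.
\end{theorem}

\begin{proof}
Since $0\in P$, equation~\eqref{eq:event} and Lemma~\ref{lem:net} show that $\max_{\theta\in\Sch_\epsilon}d\cdot v_\theta$ is within $\epsilon$ of $\val{event}(d)$. The finite-horizon strategy of~\eqref{eq:back}, repeated periodically, ensures this number.

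By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $\max_{\theta\in\Sch_\epsilon}d\cdot\chi_{0^{pj}\theta}$ is within $3\epsilon$ of $\val{weakly}(d)$ and is ensured by a periodic strategy. For a rational schedule, (K) defines $\chi$ by a first-order formula over the reals. So $\chi$ can be computed to any precision by Tarski's theorem.

It remains to construct an optimal strategy. Choose unit schedules $\theta^k$ such that $\chi_k=\chi_{\theta^k}$ satisfies $d\cdot\chi_k\to\val{weakly}(d)$. There are finitely many triples (round modulo $p$, state, action). Passing to a subsequence, we may therefore assume that all the $\chi_k$ have the same preserving actions.

In phase $k=1,2,\dots$, play $\sigma_{\theta^k}$ for $K_k\geq\max(1,kB_{\theta^k})$ repetitions of $\theta^k$. Every action ever played preserves every $\chi_k$. So against any $\tau$, the distribution $d'$ at the start of phase $k$ satisfies $d'\cdot\chi_k\geq d\cdot\chi_k$. By Lemma~\ref{lem:lower}, some round $i$ of phase $k$ has $d_i(T)\geq d\cdot\chi_k-1/k$. Hence $\limsup_id_i(T)\geq\val{weakly}(d)$.
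\end{proof}

Optimal strategies may need infinite memory, already in MDPs of value $1$~\cite{DMS19}.

\section{Limit-Sure Synchronizing}\label{sec:limit}

By Theorem~\ref{th:value}, limit-sure and almost-sure winning coincide for weakly synchronizing. For eventually synchronizing they differ, even in MDPs~\cite{DMS19}.

\subsection{Eventually synchronizing}

Let $m=2^n$ and $R=\CPre^m(T)$. The sequence $\CPre^i(T)$ has entered its cycle by step $m$, so $R=\CPre^\ell(R)$ for some $\ell\geq1$. Conditions (a) and (b) below correspond to the characterization for MDPs in~\cite{DMS19}. The example at the start of Section~\ref{sec:quant} satisfies only (c).

\begin{lemma}\label{lem:limit}
We have $\val{event}(d)=1$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\Supp(d)\subseteq\CPre^t(T)$ for some $t\geq0$;
\item[(b)] $d$ is almost-sure winning for weakly synchronizing in $R$;
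\item[(c)] $d$ is almost-sure winning for weakly synchronizing in $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) and (c) each imply value $1$. Let $\sigma$ witness (b). There is a residue $j$ modulo $\ell$ such that, against every $\tau$, the play almost surely visits $R$ in a round congruent to $j$. Otherwise, superposing one counterexample for each residue would keep all $d_i(R)$ bounded away from $1$.

Given $\epsilon>0$, compactness yields $N\equiv j\pmod\ell$ such that, against every $\tau$, such a visit occurs by round $N$ with probability more than $1-\epsilon$. After the first such visit, let player~1 return to $R$ every $\ell$ rounds until round $N$, and then move to $T$ in $m$ rounds. This gives $d_{N+m}(T)\geq1-\epsilon$.

Conversely, suppose the value is $1$. By~\eqref{eq:event}, there are unit schedules $\theta^k$ with $d\cdot v_{\theta^k}\to1$. We pass to subsequences freely and distinguish two cases.

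\smallskip\noindent{\em The largest entry of $\theta^k$ is bounded away from $0$.}
Let $t_k$ be its position. Player~1 can guarantee $\sum_i\theta^k_i(1-d_i(T))\leq1-d\cdot v_{\theta^k}$, and therefore $d\cdot F^{t_k}(\one_T)\to1$. The vector $F^t(\one_T)$ equals $1$ exactly on $\CPre^t(T)$. So if $t_k$ is constant, then (a) holds.

Otherwise $t_k\to\infty$. For some $\gamma>0$ we have $F^m(\one_T)\leq1-\gamma+\gamma\one_R$, so $d\cdot F^{t_k-m}(\one_R)\to1$. Player~1 can thus put mass arbitrarily close to $1$ in $R$ at a fixed round, and bring it back every $\ell$ rounds. The value for weakly synchronizing in $R$ is $1$, and Theorem~\ref{th:value} gives (b).

\smallskip\noindent{\em The largest entry of $\theta^k$ tends to $0$.}
For large $k$, cut $\theta^k$ into $m$ consecutive parts, each of weight at least $1/(2m)$. For $0\leq j\leq m$, let $w^k_j=\abs\zeta-v_\zeta\in[0,1]^Q$, where $\zeta$ is what remains of $\theta^k$ after its first $j$ parts. We may assume that $w_j^k$ converges as $k\to\infty$. Let $S_j$ be the zero set of the limit. Then $\Supp(d)\subseteq S_0$.

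For $i<j$, let $\xi$ consist of parts $i+1,\dots,j$, and let $N$ be its length. We have $w_i^k=\abs\xi-F_\xi(-w_j^k)$. By~\eqref{eq:back}, player~1 has a strategy that guarantees, from each state $q$,
\[\sum_{t<N}\xi_t\,(1-d_t(T))+d_N\cdot w_j^k\leq w_i^k(q).\]
Taking $k$ large, we obtain for each $\epsilon>0$ a \emph{phase} of fixed length with two guarantees from every state of $S_i$. It ends in $S_j$ with probability at least $1-\epsilon$, and a fixed weighted average of the masses $d_t(T)$ during the phase is at least $1-\epsilon$.

Among the $2^n+1$ sets $S_j$, two coincide, say $S_i=S_j=S$ with $i<j$. Play a phase from $S_0$ to $S$ if $i>0$, followed by infinitely many phases from $S$ to $S$, with errors that sum to at most $\epsilon$. Each of the latter phases starts in $S$ with probability at least $1-\epsilon$, so it contains a round with mass at least $(1-\epsilon)^2$ in $T$. Hence $\val{weakly}(d)=1$, and Theorem~\ref{th:value} gives (c).
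\end{proof}

\subsection{Other synchronizing objectives}

\begin{lemma}\label{lem:other}
For always and strongly synchronizing, limit-sure and almost-sure winning coincide.
\end{lemma}

\begin{proof}
Let $S$ be the largest subset of $T$ with $S\subseteq\CPre(S)$. If $\Supp(d)\subseteq S$, then player~1 can stay in $T$ forever. Otherwise, by playing uniformly at random, player~2 is outside $T$ in one of the rounds $0,\dots,n$ with probability at least some $\gamma>0$ independent of $\sigma$. Then $\val{always}(d)\leq1-\gamma/(n+1)$.

Suppose $\val{strongly}(d)=1$. Then the game with payoff $\liminf_N\frac1N\sum_{i<N}d_i(T)$ also has value $1$. In this mean-payoff game, player~1 has a pure memoryless optimal strategy~\cite{LL69}. Fix it, and consider the resulting MDP for player~2. Every end component reachable from $d$ lies within $T$, as player~2 could otherwise visit $Q\setminus T$ with positive expected frequency. Against every $\tau$, the states visited infinitely often almost surely form an end component. Hence $d_i(T)\to1$.
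\end{proof}

\begin{theorem}\label{th:limit}
Deciding limit-sure winning in stochastic games is PSPACE-complete for eventually and weakly synchronizing. It is in PTIME for always and strongly synchronizing.
\end{theorem}

\begin{proof}
Iterating $\CPre$ for $2^n$ steps computes $R$ and decides condition (a) in polynomial space. By Theorem~\ref{th:value} and Lemmas~\ref{lem:limit} and~\ref{lem:other}, all remaining conditions are instances of almost-sure winning, to which~\cite{Doy} applies. The PSPACE lower bounds hold for MDPs~\cite{DMS19}.
\end{proof}

\section{Synchronizing with Threshold Below One}\label{sec:undec}

Throughout this section, fix a rational $0<\lambda<1$.

\subsection{Eventually and weakly synchronizing}

We reduce from the halting problem for deterministic two-counter machines started with zero counters~\cite{Min67}. A schedule will list scaled configurations, and the game will penalize every deviation from the run. Simulating machines by piecewise linear maps is a standard device (see~\cite{KCG94}).

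Encode a configuration by a vector in $\real^m$ that consists of the indicator of the location and the two counter values. Let $\iota$ be the code of the initial configuration, which is the unit vector of the initial location $\ell_0$. Let $h(x)$ be the coordinate of $x$ at the halting location.

Define $f:\real^m\to\real^m$ by letting all instructions act simultaneously on $x$, as follows.
\begin{itemize}
\item An increment of counter $c$ at location $\ell$ sends the amount $x(\ell)$ to the next location, and adds $x(\ell)$ to $c$.
\item A test of counter $c$ at $\ell$ uses $y=\min(x(\ell),x(c))$. It sends $x(\ell)-y$ to the zero successor, sends $y$ to the nonzero successor, and subtracts $y$ from $c$.
\item The halting location keeps its content.
\end{itemize}
The map $f$ is Lipschitz and positively homogeneous, and it takes the code of a configuration to the code of its successor. Divide $f$ by a large integer to obtain a map $g$ that is $\frac12$-Lipschitz for the norm $\norm\cdot_1$. Then $g^k(\iota)$ is a positive multiple of the code of the $k$-th configuration, and $\norm{g^k(\iota)}_1\leq2^{-k}$. Put
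\[\Delta(x,y)=\min\big(\norm{y-g(x)}_1,\ \norm x_1+\norm{y-y(\ell_0)\iota}_1\big),\qquad \varphi^\pm(x,y)=\pm h(y)-2\Delta(x,y).\]
The two terms of $\Delta$ are the costs of continuing a run and of starting a new one.

A \emph{trace} is a sequence $\bar x=x_0,x_1,\dots$ in $\real^m_{\geq0}$ with $x_0=0$ and finitely many nonzero terms. Let
\[\omega(\bar x)=\sum_k\norm{x_k}_1,\qquad\Psi^\pm(\bar x)=\sum_k\varphi^\pm(x_k,x_{k+1}).\]
The truncated run $\bar r_N=0,\iota,g(\iota),\dots,g^{N-1}(\iota),0,0,\dots$ satisfies $\omega(\bar r_N)\geq1$ and
\begin{equation}\label{eq:run}
\Psi^\pm(\bar r_N)\geq\pm\sum_{k<N}h(g^k(\iota))-2^{1-N}.
\end{equation}

\begin{lemma}\label{lem:trace}
If the machine does not halt, then $\Psi^\pm(\bar x)\leq0$ for all traces. If it halts, then there is $c>0$ such that $\Psi^-(\bar x)\leq-c\,\omega(\bar x)$ for all traces.
\end{lemma}

\begin{proof}
Write $\Delta_k=\Delta(x_k,x_{k+1})$ and $\Delta_{-1}=0$.

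Suppose the machine does not halt. The set $\{s\,g^i(\iota)\mid s\geq0,\ i\geq0\}$ is preserved by $g$, and $h$ vanishes on it. Let $\rho_k$ be the $\norm\cdot_1$-distance from $x_k$ to this set. Then $\rho_0=0$ and $\rho_{k+1}\leq\frac12\rho_k+\Delta_k$, whichever term attains the minimum in $\Delta_k$. Hence $\sum_kh(x_k)\leq\sum_k\rho_k\leq2\sum_k\Delta_k$.

Suppose the machine halts after $N$ steps. Let $\gamma>0$ be the least of the numbers $h(g^N(\iota))$ and $\norm{g^i(\iota)}_1$ for $i\leq N$. Cut the trace between $k$ and $k+1$ whenever the second term attains the minimum in $\Delta_k$. This splits the indices into finite intervals. For one such interval $[s,t]$, put
\[E=\sum_{k=s-1}^t\Delta_k+\sum_{k=s}^th(x_k),\qquad\alpha=x_s(\ell_0),\qquad\rho_i=\norm{x_{s+i}-\alpha g^i(\iota)}_1\quad(0\leq i\leq t-s).\]
We have $\rho_0\leq\Delta_{s-1}$ and $\rho_{i+1}\leq\frac12\rho_i+\Delta_{s+i}$, so $\sum_i\rho_i\leq2E$. If $t-s\geq N$, then $\alpha\gamma\leq h(x_{s+N})+\rho_N\leq3E$. Otherwise $\alpha\gamma\leq\norm{x_t}_1+\rho_{t-s}\leq\Delta_t+2E\leq3E$. In both cases,
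\[\sum_{k=s}^t\norm{x_k}_1\leq2\alpha+2E\leq(6/\gamma+2)E.\]
The quantities $E$ of all intervals sum to at most $2\sum_k\Delta_k+\sum_kh(x_k)=-\Psi^-(\bar x)$.
\end{proof}

\begin{lemma}\label{lem:machine}
From a two-counter machine one can construct deterministic games $\G^+$ and $\G^-$, with initial states and target sets, whose values for eventually and weakly synchronizing satisfy the following. If the machine does not halt, all four values equal $\lambda$. If it halts, both values exceed $\lambda$ in $\G^+$, and both are below $\lambda$ in $\G^-$.
\end{lemma}

\begin{proof}
Fix a sign and omit it. The function $\varphi$ is built from rational linear forms by sums, negation, minima, and maxima. So we can write it as
\[\varphi(x,y)=\max_a\min_b\,(\alpha_{ab}\cdot x+\beta_{ab}\cdot y)\]
with finitely many rational vectors $\alpha_{ab},\beta_{ab}$. Choose a rational $\kappa>0$ such that all numbers $\lambda+\kappa(\beta_{ab}(j)+\alpha_{a'b'}(j))$ lie in $[0,1]$, and let $D$ be a common denominator of these numbers.

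\smallskip\noindent{\em The game.}
In rounds $0$ and $1$ the state is outside $T$. The later rounds are grouped into blocks $k=1,2,\dots$, each made of $m$ slots of $D$ rounds. In round $0$ the players choose indices $a_0,b_0$, and in the round preceding block $k$ they choose $a_k,b_k$. Put
\[w_k=\lambda+\kappa(\beta_{a_{k-1}b_{k-1}}+\alpha_{a_kb_k})\in[0,1]^m.\]
In the round preceding slot $j$ of block $k$, player~2 also selects $D\,w_k(j)$ of the rounds of that slot. The state is in $T$ exactly in the selected rounds. A state needs to store only the position in the block, the last two pairs of indices, and the current selection. So the game is finite and deterministic. For every trace $\bar x$ and every play,
\begin{equation}\label{eq:play}
\sum_{k\geq1}w_k\cdot x_k=\lambda\,\omega(\bar x)+\kappa\sum_{k\geq0}(\alpha_{a_kb_k}\cdot x_k+\beta_{a_kb_k}\cdot x_{k+1}).
\end{equation}

\noindent{\em Upper bounds.}
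Given a unit schedule $\theta$, let $x_k(j)$ be its total weight in slot $j$ of block $k$. This defines a trace with $\omega(\bar x)\leq1$. Let player~2 answer each $a_k$ by a minimizing $b_k$, and select the rounds of least weight in each slot. The selected rounds of slot $j$ in block $k$ have weight at most $w_k(j)x_k(j)$. By~\eqref{eq:play},
\[d\cdot v_\theta\leq\lambda\,\omega(\bar x)+\kappa\Psi(\bar x).\]
Now apply~\eqref{eq:event} and Lemma~\ref{lem:trace}. If the machine does not halt, then $\val{event}(d)\leq\lambda$ in both games. If it halts, then $\val{event}(d)\leq\max(0,\lambda-\kappa c)<\lambda$ in $\G^-$.

\smallskip\noindent{\em Lower bounds.}
Let $x_0,x_1,\dots$ repeat the list $0,\iota,\dots,g^{N-1}(\iota)$ forever, and let player~1 choose $a_k$ attaining the maximum in $\varphi(x_k,x_{k+1})$. Give weight $x_k(j)/D$ to each round of slot $j$ in block $k$. Each copy of the run is bordered by zero vectors, so~\eqref{eq:play} applies to each copy separately. On every play, the rounds of that copy spent in $T$ have total weight at least $\lambda\,\omega(\bar r_N)+\kappa\Psi(\bar r_N)$. Therefore
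\[\val{weakly}(d)\geq\lambda+\kappa\,\Psi(\bar r_N)/\omega(\bar r_N).\]
Let $N$ grow and use~\eqref{eq:run}. If the machine does not halt, then $\val{weakly}(d)\geq\lambda$ in both games. If it halts, then $\val{weakly}(d)>\lambda$ in $\G^+$. Since $\val{weakly}\leq\val{event}$, the lemma follows.
\end{proof}

\subsection{Other synchronizing objectives}

Always and strongly synchronizing can express several constraints at once, one for each residue class of rounds. We first show that such conjunctions are undecidable. As in~\cite{CFKSW13}, pairs of opposite inequalities are used to impose equalities.

We reduce from the emptiness problem for probabilistic automata with a strict cutpoint~\cite{Paz71,CL89}, which is undecidable in the following form. The input consists of rational column-stochastic matrices $(M_b)_{b\in B}$, a rational distribution $x_0$, and a rational vector $c$, all of dimension $r$. For a word $w$, define $x_w=x_0$ if $w$ is empty, and $x_{wb}=M_bx_w$. The instance is \emph{safe} if $c\cdot x_w\geq0$ for all $w\in B^*$, and the problem is to decide safety. (Take for $c$ the cutpoint minus the indicator of the accepting states.)

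\begin{lemma}\label{lem:multi}
The following problem is undecidable: given a deterministic game, an initial state, and sets $T_0,\dots,T_{m-1}$ of absorbing states, does player~1 have a strategy under which, against every $\tau$, each $T_j$ is reached with probability at least $\lambda$?
\end{lemma}

\begin{proof}
The game proceeds in stages $k=0,1,\dots$ of two rounds each. First player~2 chooses a letter $b\in B\cup\{\sharp\}$. Then player~1 either passes, or stops with an index $i\leq r$. Stopping ends the game with \emph{outcome} $(k\bmod2,b,i)$. Passing leads to the next stage if $b\in B$, and ends the game with outcome $\bot$ if $b=\sharp$. Let $O$ be the finite set of outcomes, and let $\tau_w$ be the strategy of player~2 that plays the letters of $w\sharp$.

\smallskip\noindent{\em Linear constraints on outcomes.}
For $y\in\real^r$, let $[y]_k\in\real^r\times\real^r$ be $(y,0)$ if $k$ is even, and $(0,y)$ if $k$ is odd. Let $e_i$ be the $i$-th unit vector, and put $M_\sharp=0$. Define
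\[z(k,b,i)=[e_i]_k-\tfrac12[M_be_i]_{k+1}-\tfrac12[x_0]_0,\qquad z(\bot)=-\tfrac12[x_0]_0.\]
Let $\hat c(k,\sharp,i)=c(i)$, and let $\hat c$ vanish on all other outcomes. Consider the constraints
\begin{equation}\label{eq:con}
\mathbb E[z]=0,\qquad\mathbb E[\hat c]\geq0.
\end{equation}

Suppose the instance is safe. After the letters $wb$, let player~1 stop with index $i$ with probability $\frac12x_w(i)$, and pass with probability $\frac12$. The game then ends almost surely. Against a fixed sequence of letters, infinite or ending in $\sharp$, the stage with letters $wb$ contributes
\[2^{-k-1}[x_w]_k-2^{-k-2}[M_bx_w]_{k+1},\qquad k=\abs w,\]
to $\mathbb E[z]+\frac12[x_0]_0$. The sum telescopes to $\frac12[x_0]_0$, so $\mathbb E[z]=0$. Also, $\mathbb E[\hat c]$ is either $0$ or a positive multiple of some $c\cdot x_w$. Until the game ends, player~2 observes only passes, so every $\tau$ acts as a mixture of such sequences. Hence~\eqref{eq:con} holds against every $\tau$.

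Conversely, suppose some $\sigma$ satisfies~\eqref{eq:con} against every $\tau_w$. Let $y_{w,b}(i)$ be the unconditional probability of stopping in stage $\abs w$ with index $i$ when the letters played are $wb$. For the empty word $w$, \eqref{eq:con} gives $y_{w,\sharp}=\frac12x_0$. For any $w$, of length $k$, and any $b\in B$, subtracting the equation for $\tau_w$ from the equation for $\tau_{wb}$ gives
\[[\,y_{w,b}-y_{w,\sharp}\,]_k+[\,y_{wb,\sharp}-\tfrac12M_by_{w,b}\,]_{k+1}=0.\]
The two terms lie in different components, so both vanish. By induction, $y_{w,\sharp}=2^{-k-1}x_w$. The inequality in~\eqref{eq:con} now reads $c\cdot x_w\geq0$, so the instance is safe.

\smallskip\noindent{\em From linear constraints to target sets.}
Write~\eqref{eq:con} as finitely many inequalities $\mathbb E[u]\geq0$ with $u:O\to\mathbb Q$. Choose $\kappa>0$ and an integer $D\geq1$ such that $\lambda D$ and all numbers $D(\lambda+\kappa u(o))$ are integers in $[0,D]$. When the game ends with outcome $o$, player~1 also picks $s\in\{1,\dots,D\}$, and the play is absorbed in state $(o,s)$. There are two kinds of target sets:
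\begin{itemize}
\item $\{(o,s)\mid s\in I(o)\}$, for each map $I$ from $O$ to subsets of $\{1,\dots,D\}$ of size $\lambda D$;
\item $\{(o,s)\mid s\leq D(\lambda+\kappa u(o))\}$, for each $u$.
\end{itemize}
Suppose the game ends almost surely. All sets of the first kind have probability at least $\lambda$ if and only if $s$ is uniform conditionally on each outcome of positive probability. For necessity, let $I(o)$ consist of the $\lambda D$ least likely values given $o$, and recall that $0<\lambda D<D$. When $s$ is uniform in this sense, the set associated with $u$ has probability $\lambda+\kappa\,\mathbb E[u]$.

So if the instance is safe, the strategy above with uniform $s$ meets all thresholds against every $\tau$. If some strategy meets all thresholds against every $\tau_w$, then the instance is safe.
\end{proof}

\begin{theorem}\label{th:undec}
For every rational $0<\lambda<1$ and each of the four synchronizing modes, the threshold problem and the value problem are undecidable, even in deterministic games. For eventually and weakly synchronizing, it is also undecidable whether the value exceeds $\lambda$.
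\end{theorem}

\begin{proof}
For eventually and weakly synchronizing, the claims about values follow from Lemma~\ref{lem:machine}. The game $\G^-$ also handles the threshold problem: if the machine does not halt, the optimal strategy of Theorem~\ref{th:value} ensures $\lambda$ in both modes.

For always and strongly synchronizing, add a round counter modulo $m$ to the game of Lemma~\ref{lem:multi}. Let $T$ contain all states where the game has not ended, and the states of $T_j$ with counter value $j$. Then
\[d_i(T)\geq\Pr(\text{reach }T_{i\bmod m}),\]
with equality for all large $i$ when player~2 uses some $\tau_w$. If the instance is safe, player~1 therefore ensures $\lambda$ in both modes.

Conversely, suppose that either value is at least $\lambda$. As $\val{always}\leq\val{strongly}$, for each $k$ there is a strategy $\sigma_k$ that reaches each $T_j$ with probability at least $\lambda-1/k$ against every $\tau_w$. Against $\tau_w$ the game has bounded duration, so these probabilities are continuous in the strategy of player~1. A limit point of the $\sigma_k$ thus meets all thresholds against every $\tau_w$, and the instance is safe.
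\end{proof}

\section{Conclusion}

Among positive rational thresholds, synchronizing objectives in stochastic games are decidable only at $1$, where limit-sure winning has the same complexity bounds as almost-sure winning. For eventually and weakly synchronizing, the obstacle is confined to exact comparison: by Theorem~\ref{th:value}, every instance whose value differs from the threshold can be decided.

Three questions remain open. We do not know whether the values for always and strongly synchronizing can be approximated. Our approximation algorithm comes with no complexity bound, because the number $p$ in Lemma~\ref{lem:period} is found by search. Finally, our positive results use the piecewise linearity of $F$, so they do not cover concurrent games.

\end{document}
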